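\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\gcm}{\mathfrak{g}_{CM}}
\newcommand{\HCM}{\mathcal{H}_t^2(G_{CM})}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Proj}{\operatorname{Proj}}

\title[A short proof of the subelliptic Taylor isomorphism]
{A short proof of the subelliptic Taylor isomorphism on
infinite-dimensional Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gordina and Melcher proved that restriction to the Cameron--Martin
subgroup and the Taylor map are unitary on spaces of holomorphic functions
attached to a subelliptic heat kernel measure on an infinite-dimensional
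Heisenberg-like group. We give a short, self-contained proof of both
statements. After a function is split into parts that are homogeneous
under complex dilations, the isometry, the pointwise bound, and the density
of cylinder polynomials each follow by induction on the degree. The
finite-dimensional Taylor isomorphism theorem is not assumed, and no heat
kernel estimate is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We reprove the main result of Gordina and Melcher \cite{GM}, which
identifies a space of square integrable holomorphic functions on an
infinite-dimensional Heisenberg-like group with a noncommutative Fock
space. The argument rests on the fact that a horizontal derivative lowers
the degree of a homogeneous function by one. Apart from basic properties
of Wiener space and of holomorphic functions, its analytic tools are
Parseval's identity and finite-dimensional It\^o calculus.

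\subsection{Background}

For the Gaussian measure $(\pi t)^{-1}e^{-|z|^2/t}dz$ on $\mathbb{C}$,
rotation invariance makes the monomials orthogonal, and $z^n$ has squared
norm $t^nn!$. The squared norm of an entire function $f$ is therefore
$\sum_n t^n|f^{(n)}(0)|^2/n!$; see Bargmann \cite{Bargmann}. Driver and
Gross \cite{DGross} extended this identity to elliptic heat kernels on
complex Lie groups. Driver, Gross, and Saloff-Coste \cite{DGS1} treated
subelliptic heat kernels, and gave a second proof of surjectivity for
nilpotent groups in \cite{DGS2}. Infinite-dimensional elliptic versions
include those of Cecil \cite{Cecil} for path groups and of Driver and
Gordina \cite{DG2} for Heisenberg-like groups.

The proof in \cite{GM}, which is the only earlier one we know of for the
theorems below, imports the isometry and the pointwise bound from
\cite{DGS1} and passes to the limit along finite-dimensional subgroups.
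This involves a Fernique-type theorem, a two-sided estimate of the
horizontal distance, and an approximation of horizontal paths. Two density
theorems are also required. One uses Fej\'er's kernel. The other uses
formulas, indexed by partitions, for the higher derivatives of a function
composed with a projection that is not a homomorphism. None of these steps
is needed here.

Several of our ingredients are known. The decomposition into homogeneous
parts, and their orthogonality, appear for finite-dimensional stratified
complex groups in the work of Eldredge, Gross, and Saloff-Coste \cite{EGS}.
The It\^o computation in Proposition \ref{p.hom} is the one behind the
holomorphic chaos expansions of \cite[Lemma 5.8]{DH} and
\cite[Theorem 1.9]{DG2}; see also \cite{GrM}. Obtaining pointwise bounds by
expanding along a path goes back to \cite{Driver,DGross}. The polynomial
that inverts the Taylor map in Section \ref{s.surj} is the one used in
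\cite{DGS2,GM}, and Lemma \ref{l.mult} is a norm estimate for the shuffle
product of \cite{Ree}. The steps that appear to be new in this setting are
in Section \ref{s.res}. There the density of cylinder polynomials comes from
Euler's identity, and the product estimate used for it also replaces
Fernique's theorem.

\subsection{Statement of results}

\subsubsection{The groups and their heat kernel measures}
Let $(W,H,\mu)$ be a complex abstract Wiener space and $\mathbf{C}$ a
complex inner product space of dimension $N<\infty$. Let
$\omega:W\times W\to\mathbf{C}$ be a continuous skew-symmetric complex
bilinear map whose values span $\mathbf{C}$. The formulas
\[
[(w,c),(w',c')]=(0,\omega(w,w')),\qquad g\cdot g'=g+g'+\tfrac12[g,g']
\]
make $W\times\mathbf{C}$ a Lie algebra $\mathfrak{g}$ and a group $G$ with
identity $e=0$. The subspace $H\times\mathbf{C}$, with its Hilbert space
topology, is denoted by $\gcm$ or $G_{CM}$. We regard $H$ and $\mathbf{C}$
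as subspaces of $\gcm$.

Let $H_*$ be the dense subspace of those $h\in H$ for which
$\langle\cdot,h\rangle_H$ extends continuously to $W$. Let $\Proj(W)$ be the
set of maps $Pw=\sum_{j=1}^m\langle w,\zeta_j\rangle_H\zeta_j$ with
$\zeta_1,\dots,\zeta_m\in H_*$ orthonormal. For a Brownian motion $B$ on
$W$ and $P\in\Proj(W)$, put
\[
g_t=\Big(B_t,\frac12\int_0^t\omega(B_s,dB_s)\Big),\qquad
g_t^P=\Big(PB_t,\frac12\int_0^t\omega(PB_s,dPB_s)\Big).
\]
Their laws are the heat kernel measures $\nu_t$ on $G$ and $\nu_t^P$ on
$G_P=PW\times\mathbf{C}\subset G_{CM}$. Details are in Section \ref{s.BM}.

\subsubsection{The restriction isomorphism theorem}
The algebra $\mathcal{P}$ of holomorphic cylinder polynomials on $G$ is
generated by the constants, the functions $\langle w,h\rangle_H$ with
$h\in H_*$, and the linear functions of $c$. We will see that
$\mathcal{P}\subset L^2(\nu_t)$; its closure there is $\mathcal{H}_t^2(G)$.
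Write $\mathcal{H}(G_{CM})$ for the holomorphic functions on $G_{CM}$, and
let $\HCM$ consist of those for which
\[
\|f\|_{\HCM}:=\sup_{P\in\Proj(W)}\|f\|_{L^2(\nu_t^P)}<\infty .
\]
The horizontal distance $d_h$ on $G_{CM}$ is recalled in Section
\ref{s.dist}.

\begin{thm}[{\cite[Theorem 1.1]{GM}}]\label{t.R}
Let $t>0$. Restriction of polynomials $p\in\mathcal{P}$ to $G_{CM}$ extends
to a unitary map $R_t:\mathcal{H}_t^2(G)\to\HCM$. For
$f\in\mathcal{H}_t^2(G)$ and $g\in G_{CM}$,
\[
|(R_tf)(g)|\le\|f\|_{L^2(\nu_t)}\,e^{d_h(e,g)^2/2t}.
\]
\end{thm}

\subsubsection{The Taylor isomorphism theorem}
In the algebraic tensor algebra $T(\gcm)$, let $J$ be the two-sided ideal
generated by the elements $h\otimes k-k\otimes h-[h,k]$. Let $J^0$ be the
space of linear functionals on $T(\gcm)$ that vanish on $J$. For
$\alpha\in J^0$, let $|\alpha|_n$ be the Hilbert--Schmidt norm of the
$n$-linear form that $\alpha$ defines on $H$. Thus $|\alpha|_n=\infty$ if
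this form is unbounded, and otherwise
\[
|\alpha|_n^2=\sum_{j_1,\dots,j_n}
|\langle\alpha,\xi_{j_1}\otimes\cdots\otimes\xi_{j_n}\rangle|^2
\]
for every orthonormal basis $\{\xi_j\}$ of $H$. Put
\[
\|\alpha\|_t^2=\sum_{n=0}^\infty\frac{t^n}{n!}|\alpha|_n^2,\qquad
J_t^0=\{\alpha\in J^0:\|\alpha\|_t<\infty\}.
\]
With $\tilde h$ the left invariant vector field of $h\in\gcm$, the Taylor
coefficients $\hat f\in J^0$ of $f\in\mathcal{H}(G_{CM})$ are given by
$\langle\hat f,1\rangle=f(e)$ and
\[
\langle\hat f,h_1\otimes\cdots\otimes h_n\rangle
=(\tilde h_1\cdots\tilde h_nf)(e).
\]

\begin{thm}[{\cite[Theorem 1.2]{GM}}]\label{t.T}
Let $t>0$. The Taylor map $\mathcal{T}_tf=\hat f$ is unitary from $\HCM$
onto $J_t^0$.
\end{thm}

Consequently $\mathcal{T}_tR_t$ is unitary from $\mathcal{H}_t^2(G)$ onto
$J_t^0$.

\begin{remark}
Boundedness of the forms is implicit in the definition of $J_t^0$ in
\cite{GM}. It makes the sum independent of the basis, and Taylor
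coefficients always have this property. Also, the body of \cite{GM} uses
only projections so large that $\omega(PW,PW)$ spans $\mathbf{C}$. This
changes neither $\mathcal{P}$ nor, by \eqref{e.iso} below, the norm of
$\HCM$.
\end{remark}

Section \ref{s.groups} fixes notation and introduces the homogeneous
expansion. Theorem \ref{t.T} and the pointwise bound are proved in Section
\ref{s.Taylor}, and Theorem \ref{t.R} in Section \ref{s.res}.

\subsection{Discussion of open questions}

It is left open in \cite[Remark 4.2]{GM} whether every square integrable
holomorphic cylinder function belongs to $\mathcal{H}_t^2(G)$. The rotation
argument, used in finite dimensions in \cite{EGS}, shows that it does; see
Corollary \ref{c.cyl}. As in \cite{GM}, the hypothesis $N<\infty$ is
essential to our proof, since we write a basis of $\mathbf{C}$ as finitely
many brackets. We do not address infinite-dimensional $\mathbf{C}$.

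\section{Heisenberg-like groups and homogeneous functions}\label{s.groups}

\begin{notation}\label{n.basis}
Fix an orthonormal basis $\{\xi_j\}\subset H_*$ of $H$, and let
$P_m\in\Proj(W)$ be the projection onto the span of $\xi_1,\dots,\xi_m$.
Since $H$ is dense in $W$ and $N<\infty$, we may also fix
$a_\ell,b_\ell\in H$ such that
\[
\varepsilon_\ell:=\omega(a_\ell,b_\ell),\qquad \ell=1,\dots,N,
\]
is a basis of $\mathbf{C}$. The coordinates of $g=(w,c)$ are
$w_j=\langle w,\xi_j\rangle_H$ and the numbers $c_\ell$ with
$c=\sum_\ell c_\ell\varepsilon_\ell$.
\end{notation}

\subsection{Brownian motion}\label{s.BM}

We normalize $B$ as in \cite{GM}: for orthonormal $\zeta_j\in H_*$, the
processes $Z^j=\langle B,\zeta_j\rangle_H$ are independent complex Brownian
motions with $\E|Z_t^j|^2=t$. Their covariations are
\begin{equation}\label{e.cov}
[Z^i,Z^j]_t=0,\qquad [Z^i,\overline{Z^j}]_t=\delta_{ij}t .
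\end{equation}
In particular $\E|\varphi(B_1)|^2=\sum_j|\varphi(\xi_j)|^2$ for
$\varphi\in W^*$. Applying this twice, with an independent copy $B'$ of $B$,
gives
\begin{equation}\label{e.HS}
\sum_{i,j}\|\omega(\xi_i,\xi_j)\|_{\mathbf{C}}^2
=\E\|\omega(B_1,B_1')\|_{\mathbf{C}}^2<\infty .
\end{equation}
Take $\zeta_j=\xi_j$. The integrals $\int_0^tZ^i\,dZ^j$ are orthogonal in
$L^2$ with squared norm $t^2/2$. By \eqref{e.HS}, the sums
\[
\int_0^t\omega(P_mB_s,dP_mB_s)
=\sum_{i,j\le m}\omega(\xi_i,\xi_j)\int_0^tZ_s^i\,dZ_s^j
\]
converge in $L^2$. Their limit is, by definition, the integral
$\int_0^t\omega(B_s,dB_s)$ in $g_t$; this is the construction of \cite{DG1}.

For $\lambda\in\mathbb{C}$ let $\delta_\lambda(w,c)=(\lambda w,\lambda^2c)$.
Replacing $B$ by $e^{i\theta}B$, which has the same law, shows that
\begin{equation}\label{e.rot}
\nu_t^P\text{ and }\nu_t\text{ are invariant under }\delta_{e^{i\theta}}
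\text{ for all }\theta\in\mathbb{R}.
\end{equation}

\subsection{The horizontal distance}\label{s.dist}

A $C^1$ path $\sigma=(x,y):[0,1]\to G_{CM}$ is \emph{horizontal} if
$\dot y=\frac12\omega(x,\dot x)$, and its length is then
$\int_0^1\|\dot x(s)\|_H\,ds$. The infimum of the lengths of horizontal
paths from $e$ to $g$ is $d_h(e,g)$. We need only a crude form of Chow's
theorem.

\begin{lem}\label{l.chow}
The function $d_h(e,\cdot)$ is bounded on bounded subsets of $G_{CM}$.
\end{lem}

\begin{proof}
For $a,b\in H$ we have $a\cdot b\cdot(-a)\cdot(-b)=(0,\omega(a,b))$, so
\[
(w,c)=w\cdot\prod_{\ell=1}^N
(c_\ell a_\ell)\cdot b_\ell\cdot(-c_\ell a_\ell)\cdot(-b_\ell).
\]
Each segment $s\mapsto g\cdot(sa)$ with $a\in H$ is horizontal of length
$\|a\|_H$. Join the $4N+1$ segments given by this product, and parametrize
the result to have zero velocity at the corners. This yields a horizontal
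$C^1$ path from $e$ to $(w,c)$ of length
$\|w\|_H+2\sum_\ell(|c_\ell|\|a_\ell\|_H+\|b_\ell\|_H)$.
\end{proof}

\subsection{Holomorphic functions and their derivatives}

A function on a complex Banach space is holomorphic if it is locally
bounded and holomorphic on each complex line. Such functions are Fr\'echet
smooth with holomorphic derivatives, and the class is closed under locally
uniform limits \cite[Chapter III]{HP}. For $f\in\mathcal{H}(G_{CM})$ and
$h\in\gcm$,
\begin{equation}\label{e.vf}
(\tilde hf)(g)=\frac{d}{d\lambda}\Big|_0f(g\cdot\lambda h)
=f'(g)\big(h+\tfrac12[g,h]\big)
\end{equation}
is again holomorphic. Differentiating once more gives
$\tilde h\tilde k-\tilde k\tilde h=\widetilde{[h,k]}$, so that
$\hat f\in J^0$. The multilinear forms defined by $\hat f$ are bounded, by
Cauchy's estimates for the function
$f((\lambda_1h_1)\cdots(\lambda_nh_n))$ near $\lambda=0$.

Let $\mathcal{Q}_n$ be the space of $f\in\mathcal{H}(G_{CM})$ with
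$f\circ\delta_\lambda=\lambda^nf$ for all $\lambda\in\mathbb{C}$. Then
$\mathcal{Q}_0$ consists of the constants, and $f(e)=0$ for
$f\in\mathcal{Q}_n$ with $n\ge1$. We put $\mathcal{Q}_n=\{0\}$ for $n<0$.

\begin{lem}\label{l.exp}
Each $f\in\mathcal{H}(G_{CM})$ has an expansion
\[
f(\delta_\lambda g)=\sum_{n=0}^\infty\lambda^nf_n(g),\qquad
f_n\in\mathcal{Q}_n,
\]
valid for all $\lambda$ and $g$. For $x,x_1,\dots,x_n\in H$ we have
$\tilde x\mathcal{Q}_n\subset\mathcal{Q}_{n-1}$, and
$\tilde x_1\cdots\tilde x_nf_n$ is the constant
$(\tilde x_1\cdots\tilde x_nf)(e)$.
\end{lem}

\begin{proof}
The function $f(\delta_\lambda g)$ is holomorphic in $(\lambda,g)$. Let
$f_n(g)$ be its $n$th Taylor coefficient in $\lambda$. Then $f_n$ is
holomorphic, and it is homogeneous because
$\delta_\lambda\delta_{\lambda'}=\delta_{\lambda\lambda'}$. By \eqref{e.vf},
$\tilde x(f\circ\delta_\lambda)=\lambda(\tilde xf)\circ\delta_\lambda$.
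Comparing coefficients gives $\tilde xf_n=(\tilde xf)_{n-1}$. The last two
claims follow from this and $f_0=f(e)$.
\end{proof}

\section{The Taylor isomorphism}\label{s.Taylor}

\subsection{The Fock space}

The following algebraic facts show, in particular, that $\|\cdot\|_t$ is a
norm on $J_t^0$.

\begin{lem}\label{l.alg}
Let $\alpha\in J^0$.
\begin{enumerate}
\item If $\alpha$ vanishes on every $H^{\otimes n}$, then $\alpha=0$. If its
multilinear forms are all bounded on $H$, then they are all bounded on
$\gcm$.
\item If $\langle\alpha,g^{\otimes n}\rangle=0$ for all $g\in\gcm$ and
$n\ge0$, then $\alpha=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), write each factor of a product tensor as
$w+\sum_\ell c_\ell\varepsilon_\ell$ and expand. Then replace each
$\varepsilon_\ell$ by $a_\ell\otimes b_\ell-b_\ell\otimes a_\ell$, to which
it is congruent modulo $J$.

For (2), suppose that $\alpha$ vanishes on tensors of order less than $n$.
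Swapping adjacent factors in a product of order $n$ changes it, modulo $J$,
by a tensor of order $n-1$. So the $n$-linear form of $\alpha$ is symmetric,
and it vanishes by polarization.
\end{proof}

\begin{notation}
For $f\in\mathcal{H}(G_{CM})$ write $|f|_n=|\hat f|_n$. For $P\in\Proj(W)$
define $|f|_{n,P}$ by the same sum, taken over an orthonormal basis of $PH$.
Let
\[
\mathcal{F}_n=\{f\in\mathcal{Q}_n:|f|_n<\infty\}.
\]
\end{notation}

Clearly $|f|_{n,P}\le|f|_n$ and $|f|_{n,P_m}\uparrow|f|_n$. By Lemma
\ref{l.exp}, both quantities depend only on $f_n$. Summing over the last
index separately gives, for $n\ge1$ and $x\in H$,
\begin{equation}\label{e.rec}
|f|_n^2=\sum_j|\tilde\xi_jf|_{n-1}^2,\qquad
|\tilde xf|_{n-1}\le\|x\|_H|f|_n .
\end{equation}
The inequality follows from the identity in a basis containing
$x/\|x\|_H$. The identity also holds for $|\cdot|_{n,P}$, with an
orthonormal basis of $PH$.

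\subsection{Proof of isometry and of the pointwise bound}

We first differentiate a homogeneous function along a Brownian path and
along a horizontal path.

\begin{prop}\label{p.hom}
\begin{enumerate}
\item If $f\in\mathcal{Q}_n$, $P\in\Proj(W)$, and $t>0$, then
\[
\E|f(g_t^P)|^2=\frac{t^n}{n!}|f|_{n,P}^2 .
\]
\item If $f\in\mathcal{F}_n$ and $g\in G_{CM}$, then
\[
|f(g)|\le\frac{d_h(e,g)^n}{n!}|f|_n .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Both statements are clear for $n=0$. We use induction, so let $n\ge1$ and
recall that $f(e)=0$.

(1) Let $\zeta_1,\dots,\zeta_m$ be an orthonormal basis of $PH$ and
$Z^j=\langle B,\zeta_j\rangle_H$. Then
$dg_s^P=\sum_j(\zeta_j+\frac12[g_s^P,\zeta_j])\,dZ_s^j$. Since $f$ is
holomorphic, the second order terms in It\^o's formula involve only the
covariations $[Z^i,Z^j]$, which vanish. Hence, by \eqref{e.vf},
\[
f(g_t^P)=\sum_{j=1}^m\int_0^t(\tilde\zeta_jf)(g_s^P)\,dZ_s^j .
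\]
The induction hypothesis applies to $\tilde\zeta_jf\in\mathcal{Q}_{n-1}$ and
shows that the integrands are square integrable. The It\^o isometry and
\eqref{e.rec} give
\[
\E|f(g_t^P)|^2=\sum_{j=1}^m\int_0^t\frac{s^{n-1}}{(n-1)!}
|\tilde\zeta_jf|_{n-1,P}^2\,ds=\frac{t^n}{n!}|f|_{n,P}^2 .
\]

(2) Let $\sigma=(x,y)$ be a horizontal path from $e$ to $g$, and put
$L(s)=\int_0^s\|\dot x(r)\|_H\,dr$, so that $d_h(e,\sigma(s))\le L(s)$. By
\eqref{e.vf}, the derivative of $f(\sigma(s))$ is
$(\widetilde{\dot x(s)}f)(\sigma(s))$. The induction hypothesis and
\eqref{e.rec} give
\[
|f(g)|\le|f|_n\int_0^1\frac{L(s)^{n-1}}{(n-1)!}L'(s)\,ds
=\frac{L(1)^n}{n!}|f|_n .
\]
Now take the infimum over $\sigma$.
\end{proof}

\begin{prop}\label{p.iso}
For $f\in\mathcal{H}(G_{CM})$ and $t>0$ we have, in $[0,\infty]$,
\begin{equation}\label{e.iso}
\|f\|_{\HCM}=\lim_{m\to\infty}\|f\|_{L^2(\nu_t^{P_m})}=\|\hat f\|_t .
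\end{equation}
If $f\in\HCM$ and $g\in G_{CM}$, then
\begin{equation}\label{e.pt}
|f(g)|\le\|f\|_{\HCM}\,e^{d_h(e,g)^2/2t}.
\end{equation}
Moreover, $\HCM$ is a Hilbert space.
\end{prop}

\begin{proof}
By \eqref{e.rot}, Tonelli's theorem, Parseval's identity, and Proposition
\ref{p.hom}(1),
\begin{equation}\label{e.pars}
\E|f(g_t^P)|^2
=\E\int_0^{2\pi}|f(\delta_{e^{i\theta}}g_t^P)|^2\,\frac{d\theta}{2\pi}
=\sum_n\E|f_n(g_t^P)|^2=\sum_n\frac{t^n}{n!}|f|_{n,P}^2 .
\end{equation}
The last sum is at most $\|\hat f\|_t^2$, and increases to it along $P=P_m$.
This proves \eqref{e.iso}. With $d=d_h(e,g)$, Proposition \ref{p.hom}(2) and
the Cauchy--Schwarz inequality give
\[
|f(g)|\le\sum_n\frac{d^n}{n!}|f|_n
\le\|\hat f\|_t\Big(\sum_n\frac{d^{2n}}{t^nn!}\Big)^{1/2},
\]
which is \eqref{e.pt}.

By \eqref{e.iso}, \eqref{e.pt}, and Lemma \ref{l.chow},
$\|\cdot\|_{\HCM}$ is an inner product norm, and a Cauchy sequence $(u_k)$
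converges uniformly on bounded sets to a holomorphic function $u$. Fatou's
lemma for each $\nu_t^P$ gives
$\|u-u_k\|_{\HCM}\le\liminf_l\|u_l-u_k\|_{\HCM}$, which proves completeness.
\end{proof}

\subsection{Proof of surjectivity}\label{s.surj}

\begin{proof}[Proof of Theorem \ref{t.T}]
By Proposition \ref{p.iso}, $\mathcal{T}_t$ is an isometry with closed
range. We show that the range is dense.

Grade $T(\gcm)$ by giving $H$ weight $1$ and $\mathbf{C}$ weight $2$. The
ideal $J$ is graded, since it is generated by elements of pure weight. Given
$\alpha\in J_t^0$, let $\beta$ agree with $\alpha$ in weights at most $n$
and vanish in higher weights. Then $\beta\in J_t^0$, and
\[
\|\alpha-\beta\|_t^2=\sum_{k>n}\frac{t^k}{k!}|\alpha|_k^2
\]
tends to $0$ as $n\to\infty$. So it suffices to find a preimage of $\beta$.

Tensors of order greater than $n$ are annihilated by $\beta$. By Lemma
\ref{l.alg}(1),
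\[
f(g)=\sum_{k=0}^n\frac1{k!}\langle\beta,g^{\otimes k}\rangle
\]
is a continuous polynomial, and so is holomorphic. Since $s\mapsto sg$ is a
one-parameter subgroup,
\[
\langle\hat f,g^{\otimes k}\rangle=\frac{d^k}{ds^k}\Big|_0f(sg)
=\langle\beta,g^{\otimes k}\rangle\qquad\text{for all }k\ge0 .
\]
Lemma \ref{l.alg}(2) gives $\hat f=\beta$, and then $f\in\HCM$ by
\eqref{e.iso}.
\end{proof}

\section{The restriction map}\label{s.res}

\subsection{A density theorem}

By \eqref{e.iso}, the norm of $\HCM$ on $\mathcal{F}_n$ is
$(t^n/n!)^{1/2}|\cdot|_n$, and each $f\in\HCM$ is the norm convergent sum of
its parts $f_n\in\mathcal{F}_n$. We need two estimates for products.

\begin{lem}\label{l.mult}
If $u\in\mathcal{F}_k$ and $v\in\mathcal{F}_n$, then
\begin{equation}\label{e.mult}
|uv|_{k+n}\le\binom{k+n}{k}|u|_k|v|_n .
\end{equation}
If $I$ is a finite set of indices and $v_j\in\mathcal{F}_n$ for $j\in I$,
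then
\begin{equation}\label{e.row}
\Big|\sum_{j\in I}w_jv_j\Big|_{n+1}
\le(n+1)\Big(\sum_{j\in I}|v_j|_n^2\Big)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Fix $j_1,\dots,j_{k+n}$. For $S\subset\{1,\dots,k+n\}$, let $D_S$ be the
product of the $\tilde\xi_{j_r}$ with $r\in S$, in increasing order of $r$.
The Leibniz rule gives
\[
\tilde\xi_{j_1}\cdots\tilde\xi_{j_{k+n}}(uv)
=\sum_{\#S=k}(D_Su)(D_{S^c}v),
\]
because in every other term one factor is differentiated more often than
its degree. As a function of $(j_1,\dots,j_{k+n})$, each summand has
$\ell^2$ norm $|u|_k|v|_n$. The triangle inequality gives \eqref{e.mult}.

Now take $k=1$, $u=w_j$, $v=v_j$, and sum over $j\in I$. Since
$\tilde\xi_iw_j=\delta_{ij}$, the summand for $S=\{r\}$ becomes
$D_{S^c}v_{j_r}$ if $j_r\in I$, and $0$ otherwise. Its squared $\ell^2$ norm
is $\sum_{j\in I}|v_j|_n^2$, which gives \eqref{e.row}.
\end{proof}

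\begin{thm}\label{t.dense}
The space $\mathcal{P}_{CM}=\{p|_{G_{CM}}:p\in\mathcal{P}\}$ is contained and
dense in $\HCM$.
\end{thm}

\begin{proof}
The functions $\langle w,h\rangle_H$ lie in $\mathcal{F}_1$. The functions
$c_\ell$ lie in $\mathcal{F}_2$ by \eqref{e.HS}, since
$\tilde\xi_i\tilde\xi_jc_\ell$ is the $\ell$th coordinate of
$\frac12\omega(\xi_i,\xi_j)$. By \eqref{e.mult}, every monomial in these
functions lies in some $\mathcal{F}_n$. Hence
$\mathcal{P}_{CM}\subset\HCM$.

Let $\mathcal{K}_n$ be the closure of $\mathcal{P}_{CM}\cap\mathcal{F}_n$ in
$\HCM$. It suffices to prove that $\mathcal{F}_n\subset\mathcal{K}_n$. This
is clear for $n\le0$, and we use induction. Let $n\ge1$ and
$f\in\mathcal{F}_n$. Differentiating $f(\delta_\lambda g)=\lambda^nf(g)$ at
$\lambda=1$ gives Euler's identity $nf(g)=f'(g)(w,2c)$. Since
$[g,(w,2c)]=0$, formula \eqref{e.vf} turns this into the pointwise identity
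\begin{equation}\label{e.euler}
nf=\sum_jw_j\,\tilde\xi_jf+2\sum_{\ell=1}^Nc_\ell\,\tilde\varepsilon_\ell f .
\end{equation}
By \eqref{e.rec} and the induction hypothesis,
\[
\tilde\xi_jf\in\mathcal{F}_{n-1}\subset\mathcal{K}_{n-1},\qquad
\tilde\varepsilon_\ell f
=\tilde a_\ell\tilde b_\ell f-\tilde b_\ell\tilde a_\ell f
\in\mathcal{F}_{n-2}\subset\mathcal{K}_{n-2}.
\]
Multiplication by $w_j$ or $c_\ell$ preserves $\mathcal{P}_{CM}$ and is
continuous on each $\mathcal{F}_k$ by \eqref{e.mult}. So every term on the
right of \eqref{e.euler} lies in $\mathcal{K}_n$. Since
$\sum_j|\tilde\xi_jf|_{n-1}^2=|f|_n^2<\infty$, inequality \eqref{e.row}
shows that the series converges in $\HCM$. By \eqref{e.pt} its limit in norm
equals its pointwise sum. Thus $f\in\mathcal{K}_n$.
\end{proof}

\subsection{Construction of the restriction isomorphism}

\begin{proof}[Proof of Theorem \ref{t.R}]
Let $p\in\mathcal{P}$. For $h\in H_*$,
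\[
\E|\langle B_t-P_mB_t,h\rangle_H|^2=t\|h-P_mh\|_H^2\longrightarrow0,
\]
and the $\mathbf{C}$-component of $g_t^{P_m}$ converges in $L^2$ to that of
$g_t$. Hence $p(g_t^{P_m})\to p(g_t)$ in probability. Because $p^2$ also
belongs to $\mathcal{P}$, Theorem \ref{t.dense} gives
\[
\sup_m\E|p(g_t^{P_m})|^4\le\big\|p^2|_{G_{CM}}\big\|_{\HCM}^2<\infty .
\]
The variables $|p(g_t^{P_m})|^2$ are therefore uniformly integrable. So
$p\in L^2(\nu_t)$ and, by \eqref{e.iso},
\[
\|p\|_{L^2(\nu_t)}=\lim_{m\to\infty}\|p\|_{L^2(\nu_t^{P_m})}
=\big\|p|_{G_{CM}}\big\|_{\HCM}.
\]
As $\HCM$ is complete, restriction extends to an isometry $R_t$ from
$\mathcal{H}_t^2(G)$ into $\HCM$. Its range is closed and contains
$\mathcal{P}_{CM}$, so $R_t$ is onto by Theorem \ref{t.dense}. The pointwise
bound is \eqref{e.pt} applied to $R_tf$.
\end{proof}

We end with the question from \cite[Remark 4.2]{GM}.

\begin{cor}\label{c.cyl}
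Let $f(w,c)=F(Pw,c)$, where $P\in\Proj(W)$ and $F$ is holomorphic on $G_P$.
If $f\in L^2(\nu_t)$, then $f\in\mathcal{H}_t^2(G)$.
\end{cor}

\begin{proof}
Grouping the power series of $F$ by weight gives
$f(\delta_\lambda g)=\sum_n\lambda^nf_n(g)$ on $G$, with
$f_n\in\mathcal{P}$. By \eqref{e.rot} and Parseval's identity, as in
\eqref{e.pars},
\[
\Big\|f-\sum_{n<k}f_n\Big\|_{L^2(\nu_t)}^2
=\sum_{n\ge k}\|f_n\|_{L^2(\nu_t)}^2\qquad\text{for all }k\ge0 .
\]
The right side is finite for $k=0$, and so tends to $0$ as $k\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bargmann}
V.~Bargmann, \emph{On a Hilbert space of analytic functions and an
associated integral transform}, Comm. Pure Appl. Math. \textbf{14} (1961),
187--214.

\bibitem{Cecil}
M.~Cecil, \emph{The Taylor map on complex path groups}, J. Funct. Anal.
\textbf{254} (2008), 318--367.

\bibitem{Driver}
B.~K. Driver, \emph{On the Kakutani--It\^o--Segal--Gross and
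Segal--Bargmann--Hall isomorphisms}, J. Funct. Anal. \textbf{133} (1995),
69--128.

\bibitem{DG1}
B.~K. Driver and M.~Gordina, \emph{Heat kernel analysis on
infinite-dimensional Heisenberg groups}, J. Funct. Anal. \textbf{255}
(2008), 2395--2461.

\bibitem{DG2}
B.~K. Driver and M.~Gordina, \emph{Square integrable holomorphic functions
on infinite-dimensional Heisenberg type groups}, Probab. Theory Related
Fields \textbf{147} (2010), 481--528; arXiv:0809.4979.

\bibitem{DGross}
B.~K. Driver and L.~Gross, \emph{Hilbert spaces of holomorphic functions on
complex Lie groups}, New Trends in Stochastic Analysis (Charingworth, 1994),
World Scientific, 1997, pp.~76--106.

\bibitem{DGS1}
B.~K. Driver, L.~Gross, and L.~Saloff-Coste, \emph{Holomorphic functions and
subelliptic heat kernels over Lie groups}, J. Eur. Math. Soc. \textbf{11}
(2009), 941--978.

\bibitem{DGS2}
B.~K. Driver, L.~Gross, and L.~Saloff-Coste, \emph{Surjectivity of the
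Taylor map for complex nilpotent Lie groups}, Math. Proc. Cambridge Philos.
Soc. \textbf{146} (2009), 177--195.

\bibitem{DH}
B.~K. Driver and B.~C. Hall, \emph{Yang--Mills theory and the
Segal--Bargmann transform}, Comm. Math. Phys. \textbf{201} (1999), 249--290;
arXiv:hep-th/9808193.

\bibitem{EGS}
N.~Eldredge, L.~Gross, and L.~Saloff-Coste, \emph{Strong hypercontractivity
and logarithmic Sobolev inequalities on stratified complex Lie groups},
Trans. Amer. Math. Soc. \textbf{370} (2018), 6651--6683; arXiv:1510.05151.

\bibitem{GM}
M.~Gordina and T.~Melcher, \emph{A subelliptic Taylor isomorphism on
infinite-dimensional Heisenberg groups}, Probab. Theory Related Fields
\textbf{155} (2013), 379--426; arXiv:1106.1970.

\bibitem{GrM}
L.~Gross and P.~Malliavin, \emph{Hall's transform and the Segal--Bargmann
map}, It\^o's Stochastic Calculus and Probability Theory, Springer, Tokyo,
1996, pp.~73--116.

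\bibitem{HP}
E.~Hille and R.~S. Phillips, \emph{Functional Analysis and Semi-groups},
revised ed., Amer. Math. Soc. Colloq. Publ., vol.~31, 1957.

\bibitem{Ree}
R.~Ree, \emph{Lie elements and an algebra associated with shuffles}, Ann. of
Math. (2) \textbf{68} (1958), 210--220.

\end{thebibliography}

\end{document}
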